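# A short proof of the weighted Stokes estimates beyond the Muckenhoupt range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heidrich proved resolvent estimates and a bounded $H^\infty$-calculus for the no-slip Stokes operator on the half space with weight $y^\gamma$, $-p-1<\gamma<2p-1$. For $\gamma\ge p-1$ these hold modulo gradients. We give a short proof on the whole range by showing that this operator is similar to the Dirichlet Laplacian. The similarity is Ukai's substitution. Its inverse only integrates outward from the boundary, so it is bounded for every $\gamma<p-1$. No weighted estimate is taken from the literature.

## 1. Introduction

### The theorem

Let $n\ge1$, $H=\mathbb R^n\times(0,\infty)$ and $1<p<\infty$. Let $L^p_\gamma=L^p(H,y^\gamma\,dx\,dy)$, with norm $\|\cdot\|_{p,\gamma}$. We omit the number of components when it is clear.

Let $C^\infty_{0,\sigma}$ be the space of divergence-free fields in $C_0^\infty(H)^{n+1}$. Let $L^p_{\sigma,\gamma}$ be its closure in $L^p_\gamma$, and put $L^2_\sigma=L^2_{\sigma,0}$. Let $G^p_\gamma$ consist of the fields $\nabla\pi\in L^p_\gamma$ with $\pi\in L^1_{\rm loc}(\overline H)$. Write $\Sigma_\theta=\{\lambda\ne0:|\arg\lambda|<\theta\}$.

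For $\lambda\in\mathbb C\setminus(-\infty,0]$ and $f\in C^\infty_{0,\sigma}$, the problem
$$
\lambda u-\Delta u+\nabla\pi=f,\qquad u\in L^2_\sigma\cap W^{2,2}\cap W^{1,2}_0,\quad \nabla\pi\in L^2 \tag{1}
$$
has a unique solution $(u,\nabla\pi)$ [FS, Theorem 1.3]. Put $\mathcal U_\lambda f=u$ and
$$D_\lambda=\{f\in C^\infty_{0,\sigma}:\mathcal U_\lambda f\in L^p_\gamma\}.$$
The state space is
$$
X=\begin{cases}L^p_{\sigma,\gamma},&-p-1<\gamma<p-1\quad\text{(lower range)},\\ (L^p_\gamma)^{n+1}/G^p_\gamma,& p-1\le\gamma<2p-1\quad\text{(upper range)}.\end{cases}
$$
We write $[u]$ for $u$ itself in the lower range, and for its class in the upper range.

**Theorem A** (Heidrich [H, Theorems 1.2–1.4]). *Let $-p-1<\gamma<2p-1$ and $0<\theta<\pi$. The following hold with $C=C(n,p,\gamma,\theta)$.*

1. *In the lower range, $\mathcal U_\lambda$ maps all of $C^\infty_{0,\sigma}$ into $X$. In both ranges,*
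$$\|[\mathcal U_\lambda f]\|_X\le C|\lambda|^{-1}\|[f]\|_X\qquad(\lambda\in\Sigma_\theta,\ f\in D_\lambda).$$
2. *Each $[D_\lambda]$ is dense in $X$. There is a unique closed, densely defined operator $\mathcal A$ on $X$ such that, for every $\lambda\in\mathbb C\setminus(-\infty,0]$, the resolvent $(\lambda-\mathcal A)^{-1}$ exists and is the closure of $[f]\mapsto[\mathcal U_\lambda f]$, $f\in D_\lambda$. Moreover, $\|(\lambda-\mathcal A)^{-1}\|\le C/|\lambda|$ on $\Sigma_\theta$.*
3. *The operator $-\mathcal A$ has a bounded $H^\infty$-calculus of angle zero.*

In particular, $\mathcal A$ generates a bounded analytic $C_0$-semigroup of angle $\pi/2$. As in [H], part 3 means that $\|m(-\mathcal A)\|\le C_\omega\sup_{\Sigma_\omega}|m|$ for all $\omega\in(0,\pi)$ and $m\in H_0^\infty(\Sigma_\omega)$. Here $H^\infty_0$ consists of the bounded holomorphic functions with power decay at $0$ and $\infty$, and $m(-\mathcal A)$ is the usual Cauchy integral of the resolvent.

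### Previous work

Without weights, the $H^\infty$-calculus is proved by Desch, Hieber and Prüss [DHP]. Fröhlich [F] proved resolvent estimates for Muckenhoupt weights, which here means $-1<\gamma<p-1$. Lindemulder and Veraar [LV] treated the Dirichlet Laplacian for $-p-1<\gamma<2p-1$.

The proof in [H] is the only proof of Theorem A that I know. It writes the solution as a Dirichlet resolvent plus a correction. It quotes [LV] for the first term, and pointwise kernel bounds from [DHP] for the second. The correction is then estimated separately for the resolvent and for the calculus. Constructing $\mathcal A$ also uses the unweighted $L^p$ Stokes theory, a weighted Helmholtz decomposition, large-$y$ asymptotics of solutions, and a Liouville theorem.

### What is new

Let $R$ be the vector of Riesz transforms in $x$, with symbol $i\xi/|\xi|$. For a field $u=(v,w)$ with tangential part $v$ and normal part $w$, put
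$$Vu=v+Rw .$$
Ukai [U] used this substitution to reduce the Stokes system to the heat equation. Maekawa and Miura [MM] explained his formula through an isomorphism between solenoidal fields and $n$-tuples of scalar functions. Breit and Gaudin [BG] use Ukai-type formulas for the resolvent in Sobolev and Besov spaces. The algebra below is therefore classical. The contribution is the following weighted statement and the proof of Theorem A that it gives.

**Theorem B.** *Let $-p-1<\gamma<2p-1$ and $Y=(L^p_\gamma)^n$. There is an isomorphism $J:X\to Y$ with $J[u]=Vu$ for $u\in L^2_\sigma\cap L^p_\gamma$, and*
$$\mathcal A=J^{-1}\Delta_{p,\gamma}J,$$
*where $\Delta_{p,\gamma}$ is the Dirichlet Laplacian on $Y$. In the upper range, $[C^\infty_{0,\sigma}]$ is a core for $\mathcal A$.*

Since $J$ does not depend on $\lambda$, there is no correction term to estimate. One elementary lemma gives the weighted bounds for both the similarity and the Laplacian.

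Apart from the $L^2$ theory defining $\mathcal U_\lambda$ and standard functional analysis, we use two textbook facts.

**(F1) Mikhlin's theorem** [S2, Chapter VI, §4.4]. Suppose $b\in C^\infty(\mathbb R^d\setminus\{0\})$ satisfies $|\partial^\nu b(\zeta)|\le A_\nu|\zeta|^{-|\nu|}$ for all $\nu$. Then $b$ is a Fourier multiplier on $L^p(\mathbb R^d)$. Away from the origin, its kernel is a smooth function $k$ with $|k(z)|+|z||\nabla k(z)|\le C|z|^{-d}$. The bounds depend only on $d$, $p$ and the $A_\nu$.

**(F2) De Rham's lemma** [G, Lemma III.1.1]. A field in $L^1_{\rm loc}(H)$ that annihilates $C^\infty_{0,\sigma}$ equals $\nabla\pi$ for some $\pi\in W^{1,1}_{\rm loc}(H)$.

**Conventions.** We write $f(y)=f(\cdot,y)$, $|\cdot|_p$ for the norm of $L^p(\mathbb R^n)$, and $\hat f$ for the Fourier transform in $x$. A bounded operator on $L^2(H)$ is called *bounded on $L^p_\gamma$* if it satisfies the $L^p_\gamma$-bound on $L^2\cap L^p_\gamma$. Its extension keeps the same name. Under $\langle f,g\rangle=\int_Hf\cdot\bar g$, the dual of $L^p_\gamma$ is $L^{p'}_{\gamma'}$, where $p'=p/(p-1)$ and $\gamma'=-\gamma/(p-1)$.

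## 2. From unweighted to weighted bounds

The weight is essentially constant on each strip $S_j=\mathbb R^n\times[2^j,2^{j+1})$. So only the interaction between distant strips needs an estimate. This idea goes back to Stein [S1].

**Lemma 1.** *Let $\alpha,\beta>0$. Let $T$ be bounded on $L^2(H)$, and bounded on $L^p(H)$ with norm at most $M$. Suppose that, whenever $f\in L^2\cap L^p$ vanishes outside a strip $S_j$,*
$$
|Tf(y)|_p\le M\int_0^\infty\min\Big\{\Big(\frac sy\Big)^{\alpha},\Big(\frac ys\Big)^{\beta}\Big\}\,|f(s)|_p\,\frac{ds}s
\quad\text{for a.e. }y\notin[2^{j-1},2^{j+2}]. \tag{2}
$$
*If $-\beta<(\gamma+1)/p<\alpha$, then $T$ is bounded on $L^p_\gamma$, with norm at most $C(\alpha,\beta,p,\gamma)M$.*

*Proof.* Put $\tau=(\gamma+1)/p$ and $N_j(f)=2^{-j/p}\|f\|_{L^p(S_j)}$. Then $\|f\|_{p,\gamma}$ is comparable to the $\ell^p(\mathbb Z)$-norm of $(2^{j\tau}N_j(f))_j$.

Let $f\in L^2\cap L^p_\gamma$, $f_j=1_{S_j}f$ and $c_l=\min\{2^{-\alpha l},2^{\beta l}\}$. Then
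$$N_l(Tf_j)\le CM\,c_{l-j}\,N_j(f).$$
For $|l-j|\le1$ this is the $L^p$-bound. For $|l-j|\ge2$ it follows from (2) and Hölder's inequality. Since $Tf=\sum_jTf_j$ in $L^2$,
$$2^{l\tau}N_l(Tf)\le CM\sum_j2^{(l-j)\tau}c_{l-j}\;2^{j\tau}N_j(f).$$
The sequence $(2^{l\tau}c_l)_l$ is summable because $-\beta<\tau<\alpha$. Young's inequality finishes the proof. ∎

Our first application recovers the result of [LV] that we need. Let $\Delta_D$ be the Laplacian on $L^2(H)$ with domain $W^{2,2}\cap W_0^{1,2}$.

**Lemma 2.** *Let $-p-1<\gamma<2p-1$. The operators $(\lambda-\Delta_D)^{-1}$, $\lambda\notin(-\infty,0]$, are bounded on $L^p_\gamma$, with norm at most $C_\theta/|\lambda|$ on each $\Sigma_\theta$, $\theta<\pi$. They form the resolvent of a closed, densely defined operator $\Delta_{p,\gamma}$, and $-\Delta_{p,\gamma}$ has a bounded $H^\infty$-calculus of angle zero.*

*Proof.* Let $m$ be holomorphic on $\Sigma_\omega$ with $|m|\le1$. By Cauchy's estimates, (F1) applies to $m(|\zeta|^2)$ on $\mathbb R^{n+1}$, with constants independent of $m$. Let $k$ be its kernel, which is radial.

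The operator $m(-\Delta_D)$ is obtained by applying this multiplier to the odd extension in $y$. It is therefore bounded on $L^p(H)$. For $f$ and $y$ as in (2),
$$m(-\Delta_D)f(y)=\int_0^\infty\big(k(\cdot,|y-s|)-k(\cdot,y+s)\big)*f(s)\,ds .$$
Only $s$ with $y/s\notin(\frac12,2)$ contribute. By (F1), $|\partial_rk(\cdot,r)|_1\le Cr^{-2}$. Hence, for such $s$,
$$
\big|k(\cdot,|y-s|)-k(\cdot,y+s)\big|_1\le C\int_{|y-s|}^{y+s}\frac{dr}{r^2}=\frac{2C\min\{y,s\}}{|y^2-s^2|}\le\frac{3C}{s}\min\Big\{\frac{s^2}{y^2},\frac ys\Big\}.
$$
So (2) holds with $\alpha=2$ and $\beta=1$. The condition $-1<(\gamma+1)/p<2$ is exactly our hypothesis, and Lemma 1 gives
$$\|m(-\Delta_D)\|_{\mathcal L(L^p_\gamma)}\le C_\omega\sup_{\Sigma_\omega}|m| \tag{3}$$
for every bounded holomorphic $m$ on $\Sigma_\omega$.

Taking $m(t)=\lambda/(\lambda+t)$ and $\omega=(\pi-\theta)/2$ gives the bound for $r_\lambda=(\lambda-\Delta_D)^{-1}$. The resolvent identity and the distributional identity $(\lambda-\Delta)r_\lambda g=g$ extend to $L^p_\gamma$ by density. Thus $r_\lambda$ is an injective pseudo-resolvent, and its range contains $C_0^\infty(H)$. It is therefore the resolvent of a closed, densely defined operator $\Delta_{p,\gamma}$.

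For $m\in H_0^\infty(\Sigma_\omega)$, the Cauchy integrals for $m(-\Delta_{p,\gamma})$ and $m(-\Delta_D)$ agree on $L^2\cap L^p_\gamma$. So (3) is the bound for the calculus. ∎

## 3. Ukai's substitution and its inverse

Let $\Lambda$ have symbol $|\xi|$. Since $\operatorname{div}_xR=-\Lambda$, a field $u=(v,w)$ satisfies
$$\operatorname{div}u=\operatorname{div}_xVu+(\partial_y+\Lambda)w. \tag{4}$$
To recover a solenoidal field from $g=Vu$, we therefore solve $(\partial_y+\Lambda)w=-\operatorname{div}_xg$ with $w(0)=0$. Accordingly, define
$$
\widehat{Wg}(\xi,y)=-\int_0^ye^{-(y-s)|\xi|}\,i\xi\cdot\hat g(\xi,s)\,ds,\qquad Eg=(g-RWg,\ Wg).
$$
By (4) and uniqueness for this ordinary differential equation,
$$VEg=g,\qquad\operatorname{div}Eg=0,\qquad EV\varphi=\varphi\quad(\varphi\in C^\infty_{0,\sigma}). \tag{5}$$

**Lemma 3.** *$V$ is bounded on $L^p_\gamma$ for every real $\gamma$. $E$ is bounded on $L^p_\gamma$ for every $\gamma<p-1$.*

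*Proof.* The operator $R$ is bounded on $L^p(\mathbb R^n)$ and acts only in $x$, so it is bounded on every $L^p_\gamma$. It remains to treat $W$.

After extension by zero to $y<0$, $W$ is the multiplier on $\mathbb R^{n+1}$ with symbol
$$\frac{-i\xi}{|\xi|+i\eta}=-\frac{i\xi}{|\xi|}\,\frac{|\xi|^2}{|\xi|^2+\eta^2}-\frac{\xi\eta}{|\xi|^2+\eta^2}. \tag{6}$$
By (F1) and the boundedness of $R$, it is bounded on $L^2$ and on $L^p$.

The Poisson kernel $P_t$, defined by $\hat P_t=e^{-t|\xi|}$, satisfies $|\nabla_xP_t|_1=C/t$. For $g$ and $y$ as in (2), only $s\le y/2$ contribute to $Wg(y)$. Thus
$$|Wg(y)|_p\le\int_0^{y/2}\frac{C}{y-s}\,|g(s)|_p\,ds\le2C\int_0^{y/2}\frac sy\,|g(s)|_p\,\frac{ds}s .$$
So Lemma 1 applies with $\alpha=1$ and arbitrarily large $\beta$. ∎

The next lemma is unweighted. Part (b) is the resolvent form of Ukai's reduction.

**Lemma 4.**

(a) *$V$ preserves the $L^2$ inner product on $L^2_\sigma$.*

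(b) *$V\mathcal U_\lambda f=(\lambda-\Delta_D)^{-1}Vf$ for $f\in C^\infty_{0,\sigma}$.*

*Proof.* (a) For $u=(v,w)\in C^\infty_{0,\sigma}$ we have $i\xi\cdot\hat v=-\partial_y\hat w$. Hence
$$|\widehat{Vu}|^2=|\hat u|^2+|\xi|^{-1}\partial_y|\hat w|^2 .$$
Integrating in $y$ and then in $\xi$ gives $\|Vu\|_{L^2}=\|u\|_{L^2}$. Now use density and polarization.

(b) Let $(u,\nabla\pi)$ solve (1). Taking the divergence shows that $\pi$ is harmonic. So $\nabla\pi$ is harmonic and square integrable, which forces $\widehat{\nabla\pi}=e^{-y|\xi|}(c'(\xi),c_{n+1}(\xi))$. The identity $\partial_y\nabla_x\pi=\nabla_x\partial_y\pi$ gives $-|\xi|c'=i\xi c_{n+1}$. This says that $V\nabla\pi=0$.

As a bounded multiplier in $x$, $V$ preserves $W^{2,2}\cap W^{1,2}_0$ and commutes with $\Delta$. Applying it to (1) gives $(\lambda-\Delta_D)Vu=Vf$. ∎

We must also show that $Eg$ is a limit of solenoidal test fields. Let $\mathcal Z$ be the space of Schwartz functions $g$ on $\mathbb R^{n+1}$ such that, for some $\delta>0$,
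$$g=0\ \text{ for }y<\delta,\qquad\hat g=0\ \text{ for }|\xi_1|<\delta .$$
On $|\xi_1|>\delta/2$, the symbols of $R$, $W$ and $\partial_1^{-1}$ are smooth and bounded, together with all their derivatives. These three operators also preserve vanishing for $y<\delta$. Hence they preserve $\mathcal Z$ componentwise. In particular, $E\mathcal Z^n\subset\mathcal Z^{n+1}$.

**Lemma 5.** *Let $\gamma\in\mathbb R$.*

(a) *$\mathcal Z$ is dense in $L^p_\gamma$.*

(b) *If $u\in\mathcal Z^{n+1}$ is divergence free, some sequence in $C^\infty_{0,\sigma}$ converges to $u$ in $L^p_\gamma$, together with all derivatives.*

*Proof.* (a) It suffices to approximate $a(x)h(y)$ with $a\in C_0^\infty(\mathbb R^n)$ and $h\in C_0^\infty(0,\infty)$. Take $\kappa\in\mathcal S(\mathbb R)$ with $\hat\kappa=1$ on $[-1,1]$. Let $a_\delta$ be the convolution of $a$ with $\delta\kappa(\delta\,\cdot)$ in the variable $x_1$. Then $(a-a_\delta)h\in\mathcal Z$, and Young's inequality gives $|a_\delta|_p\le C\delta^{1-1/p}\to0$.

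(b) Put $\psi=\partial_1^{-1}u\in\mathcal Z^{n+1}$, so that $\operatorname{div}\psi=0$. Take $\chi\in C_0^\infty(\mathbb R^{n+1})$ equal to $1$ near $0$, and put $\psi_l=\chi(\cdot/l)\psi$. The fields
$$\partial_1\psi_l-(\operatorname{div}\psi_l)\,e_1$$
belong to $C^\infty_{0,\sigma}$ and converge to $u$ in the Schwartz topology. They all vanish for $y<\delta$, with one fixed $\delta>0$. This gives the weighted convergence. ∎

## 4. Proof of Theorems A and B

We first construct an isomorphism $J:X\to Y$ such that
$$[u]\in X\quad\text{and}\quad J[u]=Vu\qquad\text{for all }u\in L^2_\sigma\cap L^p_\gamma. \tag{7}$$

**Step 1. In the lower range, $J=V$.** By (5) and Lemma 5(b), $E\mathcal Z^n\subset X$. By Lemmas 3 and 5(a), $E$ therefore maps $Y$ boundedly into $X$. By (5) and density, $V:X\to Y$ and $E:Y\to X$ are mutually inverse.

The case $p=2$, $\gamma=0$ shows that $u=EVu$ for every $u\in L^2_\sigma$. Consequently,
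$$u\in L^2_\sigma,\quad Vu\in Y\quad\Longrightarrow\quad u\in X. \tag{8}$$
In particular, (7) holds.

**Step 2. In the upper range, $J$ is induced by $E^*$.** As in [H], we use duality. The pair $(p',\gamma')$ lies in the lower range, since $-p'-1<\gamma'\le-1$. By Step 1,
$$E:(L^{p'}_{\gamma'})^n\to(L^{p'}_{\gamma'})^{n+1}$$
is bounded, has the bounded left inverse $V$, and has range $L^{p'}_{\sigma,\gamma'}$. Hence $E^*:(L^p_\gamma)^{n+1}\to Y$ is onto, and its kernel is the annihilator of $C^\infty_{0,\sigma}$.

This annihilator is $G^p_\gamma$, by the following argument from [H, §5.2]. Gradients annihilate $C^\infty_{0,\sigma}$. Conversely, if $f\in L^p_\gamma$ does, then $f=\nabla\pi$ by (F2). For every ball $B\subset\mathbb R^n$ and almost every $t>0$, integrating $\partial_y\pi$ down from height $t$ gives
$$\int_0^t\!\!\int_B|\pi|\,dx\,dy\le t\int_B|\pi(x,t)|\,dx+\int_0^t\!\!\int_By\,|f|\,dx\,dy.$$
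The last term is finite by Hölder's inequality, because $p'+\gamma'>-1$. So $\pi\in L^1_{\rm loc}(\overline H)$.

Thus $G^p_\gamma$ is closed, and $J[f]=E^*f$ is an isomorphism from $X$ onto $Y$. Let $u\in L^2_\sigma\cap L^p_\gamma$ and $g\in\mathcal Z^n$. Since $Eg\in L^2_\sigma$, Lemma 4(a) gives
$$\langle E^*u,g\rangle=\langle u,Eg\rangle=\langle Vu,VEg\rangle=\langle Vu,g\rangle .$$
By Lemma 5(a), this proves (7).

**Step 3. The operator.** Define $\mathcal A=J^{-1}\Delta_{p,\gamma}J$. By Lemma 2, it is closed and densely defined, and it has the resolvent bound and the $H^\infty$-calculus claimed in Theorem A.

For $f\in C^\infty_{0,\sigma}$, Lemmas 4(b) and 2 give
$$V\mathcal U_\lambda f=(\lambda-\Delta_{p,\gamma})^{-1}Vf\in Y .$$
In the lower range, (8) shows that $\mathcal U_\lambda f\in X$. In both ranges, (7) turns this identity into
$$[\mathcal U_\lambda f]=(\lambda-\mathcal A)^{-1}[f]\qquad(f\in D_\lambda). \tag{9}$$
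This proves part 1 of Theorem A.

It remains to show that $[D_\lambda]$ is dense. Then (9) identifies $(\lambda-\mathcal A)^{-1}$ as the required closure, and uniqueness follows because a resolvent determines its operator. In the lower range, $D_\lambda=C^\infty_{0,\sigma}$ is dense by definition.

**Step 4. Density in the upper range.** For $\varphi\in C^\infty_{0,\sigma}$, uniqueness in (1) gives $\mathcal U_\lambda(\lambda-\Delta)\varphi=\varphi$. Hence $(\lambda-\Delta)C^\infty_{0,\sigma}\subset D_\lambda$. Let $Y_0$ be the closure of $V(\lambda-\Delta)C^\infty_{0,\sigma}$ in $Y$. By (7), it suffices to prove $Y_0=Y$.

For $z\in\mathcal Z^n$, Lemma 5(b) applied to $Ez$ shows that
$$(\lambda-\Delta)z=V(\lambda-\Delta)Ez\in Y_0. \tag{10}$$

Now let $g\in\mathcal Z^n$, and let $z$ be the Schwartz solution of $(\lambda-\Delta)z=g_{\rm odd}$ on $\mathbb R^{n+1}$, where $g_{\rm odd}$ is the odd extension. Since $z$ is odd in $y$,
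$$|z(y)|_p\le Cy,\qquad|\partial_yz(y)|_p\le C\qquad(y>0).$$
Take a smooth $\rho$ with $\rho=0$ on $(-\infty,1]$ and $\rho=1$ on $[2,\infty)$, and put $\rho_\varepsilon(y)=\rho(y/\varepsilon)$. Then $\rho_\varepsilon z\in\mathcal Z^n$. For small $\varepsilon$ we have $\rho_\varepsilon g=g$, so (10) gives
$$g-d_\varepsilon=(\lambda-\Delta)(\rho_\varepsilon z)\in Y_0,\qquad d_\varepsilon=2\rho_\varepsilon'\,\partial_yz+\rho_\varepsilon''\,z .$$
The error $d_\varepsilon$ is supported in $\varepsilon\le y\le2\varepsilon$, where $|d_\varepsilon(y)|_p\le C/\varepsilon$. Since $\gamma\ge p-1$,
$$\|d_\varepsilon\|_{p,\gamma}^p\le C\varepsilon^{\gamma+1-p}\le C .$$
So $d_\varepsilon$ is bounded in $Y$ and eventually vanishes on each compact subset of $H$. It therefore tends weakly to $0$. The closed subspace $Y_0$ is weakly closed, so $g\in Y_0$. Lemma 5(a) gives $Y_0=Y$.

Finally, by (9), $(\lambda-\mathcal A)^{-1}$ maps the dense subspace $[(\lambda-\Delta)C^\infty_{0,\sigma}]$ onto $[C^\infty_{0,\sigma}]$. Hence the latter is a core. Theorems A and B are proved. ∎

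## 5. Complement: why the quotient is needed

This section is not used above. The same formulas also give the negative results of [H, Propositions 1.1 and 4.1]. Part (a) is proved there for $p-1<\gamma<2p-1$. Parts (b) and (c) use the test fields and rescalings of [H].

**Proposition C.** *Let $\lambda\in\mathbb C\setminus(-\infty,0]$.*

(a) *If $\gamma\ge p-1$, then $L^p_{\sigma,\gamma}\cap G^p_\gamma\ne\{0\}$.*

(b) *If $\gamma>p-1$, no bound $\|\mathcal U_\lambda f\|_{p,\gamma}\le C\|f\|_{p,\gamma}$ holds on $C^\infty_{0,\sigma}$.*

(c) *If $\gamma\ge(n+1)(p-1)$, then $\mathcal U_\lambda f\notin L^p_\gamma$ for some $f\in C^\infty_{0,\sigma}$.*

*Proof.* (a) Take $0\ne\hat a\in C_0^\infty(\{\xi_1\ne0\})$. Put $\psi=\nabla e^{-y\Lambda}a$ and $u=\partial_1\psi$. Then $\operatorname{div}\psi=0$ and $0\ne u\in G^p_\gamma$. The fields
$$\partial_1(\rho_\varepsilon\psi)-\operatorname{div}(\rho_\varepsilon\psi)\,e_1=\rho_\varepsilon u-\rho_\varepsilon'\psi_{n+1}e_1$$
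lie in $L^p_{\sigma,\gamma}$ by Lemma 5(b). They converge weakly to $u$, as in Step 4.

For (b) and (c), take $0\ne a\in C_0^\infty(\mathbb R^n)$ and $h\in C_0^\infty(0,\infty)$, and put
$$f=ah'e_1-(\partial_1a)h\,e_{n+1}\in C^\infty_{0,\sigma}.$$
The normal component of $\mathcal U_\lambda f$ is $w=W(\lambda-\Delta_D)^{-1}Vf$. By (4),
$$\hat w(\xi,y)=-i\xi_1\hat a(\xi)F(|\xi|,y),\qquad F(r,y)=\int_0^ye^{-r(y-s)}z_r(s)\,ds .$$
Here $z_r$ is the convolution of $(h'+rh)_{\rm odd}$ with $e^{-\mu|s|}/(2\mu)$, where $\mu=\sqrt{\lambda+r^2}$. The map $r\mapsto z_r$ is bounded and continuous from $[0,\infty)$ to $L^1$. Hence $F$ is bounded, and as $\varepsilon\to0$,
$$F(\varepsilon r,y/\varepsilon)\to c\,e^{-ry},\qquad c=\int_0^\infty z_0\,ds=-\lambda^{-1/2}\int_0^\infty e^{-\sqrt\lambda s}h(s)\,ds .$$
Choose $h$ with $c\ne0$. The two limits below follow by dominated convergence on the Fourier side.

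(b) Replace $a$ by $a(\varepsilon\,\cdot)$, obtaining $f_\varepsilon$ and $w_\varepsilon$. Then $\|f_\varepsilon\|^p_{p,\gamma}\le C\varepsilon^{-n}$, and
$$\varepsilon^{-1}w_\varepsilon(x/\varepsilon,y/\varepsilon)\to-c\,\partial_1e^{-y\Lambda}a\ne0\quad\text{in }\mathcal D'(H).$$
The $p$-th power of the $L^p_\gamma$-norm of the left side is $\varepsilon^{n+1+\gamma-p}\|w_\varepsilon\|^p_{p,\gamma}$. The supposed bound would make this tend to $0$, a contradiction.

(c) Take $\hat a(0)=1$. Then
$$\varepsilon^{-n-1}w(x/\varepsilon,y/\varepsilon)\to-c\,\partial_1P_y(x)\ne0\quad\text{in }\mathcal D'(\{y>1\}).$$
On $\{y>1\}$, the $p$-th power of the $L^p_\gamma$-norm of the left side is
$$\varepsilon^{\gamma-(n+1)(p-1)}\int_{y>1/\varepsilon}|w|^py^\gamma\,dx\,dy.$$
This would tend to $0$ if $w\in L^p_\gamma$. ∎

## References

[BG] D. Breit, A. Gaudin, *Optimal regularity results for the Stokes–Dirichlet problem*, arXiv:2511.19091.

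[DHP] W. Desch, M. Hieber, J. Prüss, *$L^p$-theory of the Stokes equation in a half space*, J. Evol. Equ. 1 (2001), 115–142.

[F] A. Fröhlich, *The Stokes operator in weighted $L^q$-spaces I: weighted estimates for the Stokes resolvent problem in a half-space*, J. Math. Fluid Mech. 5 (2003), 166–199.

[FS] R. Farwig, H. Sohr, *Generalized resolvent estimates for the Stokes system in bounded and unbounded domains*, J. Math. Soc. Japan 46 (1994), 607–643.

[G] G. P. Galdi, *An Introduction to the Mathematical Theory of the Navier–Stokes Equations*, Vol. I, Springer, 1994.

[H] E. Heidrich, *The Stokes operator with power weights outside the Muckenhoupt class*, arXiv:2606.31542.

[LV] N. Lindemulder, M. Veraar, *The heat equation with rough boundary conditions and holomorphic functional calculus*, J. Differential Equations 269 (2020), 5832–5899.

[MM] Y. Maekawa, H. Miura, *On isomorphism for the space of solenoidal vector fields and its application to the Stokes problem*, Hokkaido University Preprint Series in Mathematics 1076 (2015).

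[S1] E. M. Stein, *Note on singular integrals*, Proc. Amer. Math. Soc. 8 (1957), 250–254.

[S2] E. M. Stein, *Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals*, Princeton University Press, 1993.

[U] S. Ukai, *A solution formula for the Stokes equation in $\mathbb R^n_+$*, Comm. Pure Appl. Math. 40 (1987), 611–621.
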